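\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tower}{\mathrm{tower}}

\title{Short Proofs That Unsatisfiable Linear CNF Formulas\\ Are Large and Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{linear} CNF formula, no pair of variables occurs in two clauses. Scheder proved that the smallest unsatisfiable linear $k$-CNF formula has between $\frac{4^k}{8e^2(k-1)^2}$ and $4k^24^k$ clauses, that treelike resolution refutations of linear $k$-CNF formulas are doubly exponential in $k$, and that they have tower size if no clause may be used twice. We give short, self-contained proofs of all three theorems. The lower bound on the number of clauses comes from choosing an extremal subformula, the doubly exponential bound from one union bound, and the tower bound from counting the leaves on one level of the tree. No constant is lost, and the second bound improves from $2^{2^{k/2-1}}$ to $2^{2^{(k-1)/2}}$.
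\end{abstract}

\section{Introduction}

What does it take to build a contradiction from clauses that barely meet? Without restrictions, $2^k$ clauses of size $k$ are enough. Scheder~\cite{Scheder10} showed that if no two clauses may share two variables, then about $4^k$ are needed, and the contradiction becomes hard to derive. Our purpose is to obtain these results by direct counting.

A \emph{literal} is a variable $x$ or its complement $\bar x$. A \emph{clause} is a set of literals on distinct variables, and an assignment satisfies it by making one of them true. A \emph{$k$-CNF formula} is a finite set of clauses of size $k$, to be satisfied simultaneously. It is \emph{linear} if distinct clauses share at most one variable, and \emph{weakly linear} if they share at most one literal. Linear formulas are weakly linear. All lower bounds below rest on one fact about weakly linear formulas: \emph{two literals determine at most one clause}.

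\medskip
\emph{Example.} The four clauses of size $2$ on two variables form an unsatisfiable formula that is weakly linear but not linear.

\begin{theorem}[\cite{Scheder10}]\label{thm-size}
Let $k\ge2$. An unsatisfiable weakly linear $k$-CNF formula has more than $\frac{4^k}{8e^2(k-1)^2}$ clauses. Some linear $k$-CNF formula with $4k^24^k$ clauses is unsatisfiable.
\end{theorem}

The lower bound is derived in~\cite{Scheder10} from the Lopsided Lov\'asz Local Lemma, a lemma on frequent literals, and an inductive lemma on hypergraphs. Our proof quotes no result and needs no induction.

\subsection{Resolution Trees}

Suppose that exactly one literal $u$ of a clause $C$ has its complement in a clause $D$. Resolving on $u$ produces the \emph{resolvent} $(C\setminus\{u\})\cup(D\setminus\{\bar u\})$.

\begin{definition}
A \emph{resolution tree} of $F$ is a finite rooted tree with a clause at each node. The leaves carry clauses of $F$, each inner node has two children and carries the resolvent of their clauses, and the root carries the empty clause. The tree is \emph{strict} if distinct leaves carry distinct clauses. A formula with a strict resolution tree is \emph{strictly treelike}.
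\end{definition}

We label the edge from a node to its parent with the literal that the node's clause loses in that resolution step. The two edges below an inner node then have complementary labels. Since nothing is left at the root,
\begin{equation}\label{eq-labels}
\text{each literal of a leaf's clause labels an edge between that leaf and the root.}
\end{equation}
We need nothing else about resolution.

\begin{theorem}\label{thm-tree}
For $k\ge2$, no resolution tree of a weakly linear $k$-CNF formula has fewer than $2^{2^{(k-1)/2}}$ leaves.
\end{theorem}

The bound in~\cite{Scheder10} is $2^{2^{k/2-1}}$. That proof passes to a regular tree and follows a weight function and variable degrees along a random walk. We keep the walk and replace the rest by a union bound.

For the last theorem, put $\tower_a(0)=1$ and $\tower_a(j+1)=a^{\tower_a(j)}$. Only bases $a>1$ are of interest, since otherwise the tower never exceeds $1$.

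\begin{theorem}[\cite{Scheder10}]\label{thm-strict}
For each $a\in(1,2)$ there is an integer $c$ with the following property. If $k\ge c$ and $F$ is a strictly treelike weakly linear $k$-CNF formula, then $|F|\ge\tower_a(k-c)$.
\end{theorem}

Here the simplification is greatest. The original proof attaches a graph to each node, measures how hard it is to destroy its cliques of each size, and builds antichains by a nested induction with two recursively defined parameter sequences. Ours sums a geometric series.

\subsection{Related Work}

Porschen, Speckenmeyer and Randerath~\cite{PSR} asked whether unsatisfiable linear $k$-CNF formulas exist for all $k$. Constructions of tower size appear in~\cite{PSZ,Scheder07}, and bounds within a polynomial factor of $4^k$ in~\cite{Scheder08}; see also the survey~\cite{GMSW}. For the two results on resolution, the proofs in~\cite{Scheder10} are the only earlier ones we know.

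Our proof of Theorem~\ref{thm-size} keeps the plan of~\cite{Scheder10}. The upper bound is Scheder's argument: put random signs on a dense linear hypergraph. He takes the hypergraph from Kuzjurin~\cite{Kuzjurin}, following Kostochka and R\"odl~\cite{KR}; we only replace its description by a Vandermonde system with the familiar one by lines. In the lower bound, deleting an element of largest degree from each set is an idea of Erd\H{o}s and Lov\'asz~\cite{EL}, and inequality~\eqref{eq-degree} condenses two lemmas of~\cite{Scheder10}, one of them due to Welzl. Inequality~\eqref{eq-flip} is the usual basic step of the Lopsided Local Lemma~\cite{ES}; compare Harvey and Vondr\'ak~\cite{HV}. What we add is an extremal choice that does the work of the induction normally built around this step.

A tree whose leaves each point to several ancestors is an \emph{augmented tree} in the sense of Alon, Kostochka, Reiniger, West and Zhu~\cite{AKRWZ}. They prove a tower lower bound on the height in terms of the girth, by applying the pigeonhole principle to pairs of ancestors, and Alon~\cite{Alon} strengthens it to an Ackermann bound. Our count in Section~\ref{sec-strict} is related to theirs, but their trees have all leaves on one level, whereas a resolution tree may be very unbalanced. To handle this, we bound earlier levels geometrically in terms of the current one, as in the counting method of Rosenfeld~\cite{Rosenfeld} and Wanless and Wood~\cite{WW}. Here too an extremal choice replaces the induction.

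\section{Upper and Lower Bounds}\label{sec-size}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm-size}]
Let $q$ be the power of two with $k2^k\le q<2k2^k$, and fix distinct $t_1,\dots,t_k\in GF(q)$. Take $kq$ variables $x_{i,y}$, where $1\le i\le k$ and $y\in GF(q)$. For each $(a,b)\in GF(q)^2$, form a clause on the variables
\[
x_{1,\,a+bt_1},\ \dots,\ x_{k,\,a+bt_k},
\]
choosing all signs independently and uniformly. Two lines meet at most once, so the formula is linear. Its expected number of satisfying assignments is
\[
2^{kq}(1-2^{-k})^{q^2}\le 2^{kq}e^{-kq}<1 .
\]
Some choice of signs therefore gives an unsatisfiable formula with $q^2<4k^24^k$ clauses. Clauses on fresh variables can be added to reach $4k^24^k$ exactly.
\end{proof}

The \emph{degree} of a literal in a formula is the number of clauses containing it.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm-size}]
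For $k=2,3$ the bound is less than $1$, so assume $r:=k-1\ge3$. Let $F$ be an unsatisfiable weakly linear $k$-CNF formula. From each clause delete one of its literals of largest degree in $F$. The result is an unsatisfiable $r$-CNF formula $F'$. Let $u$ be a literal of largest degree $d\ge1$ in $F'$.

The $d$ clauses of $F'$ containing $u$ have lost $d$ different literals, by weak linearity. Together with $u$, these are $d+1$ literals of degree at least $d$ in $F$, and any two of them lie in at most one common clause. Hence
\begin{equation}\label{eq-degree}
|F|\ \ge\ (d+1)d-\binom{d+1}{2}\ =\ \frac{d(d+1)}2 .
\end{equation}

It remains to show that $d$ is large. Write $Z(G)$ for the number of assignments to the variables of $F$ that satisfy $G$. Put $\lambda=1+\frac1{rd}$ and
\[
\text{choose $G\subseteq F'$ maximizing $\lambda^{|G|}Z(G)$.}
\]
Since $Z(\emptyset)>0=Z(F')$, there is a clause $C\in F'\setminus G$. Obtain $H$ from $G$ by removing the at most $rd$ clauses that contain the complement of a literal of $C$.

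Suppose an assignment satisfies $G$ but not $C$. Then each clause of $H$ has a true literal on a variable outside $C$, so all $2^r$ ways of resetting the variables of $C$ satisfy $H$. Two such assignments agree on the variables of $C$, so they differ elsewhere. Thus
\begin{equation}\label{eq-flip}
2^r\bigl(Z(G)-Z(G\cup\{C\})\bigr)\le Z(H).
\end{equation}
By the choice of $G$, we have $Z(G\cup\{C\})\le Z(G)/\lambda$ and $Z(H)\le\lambda^{rd}Z(G)<eZ(G)$. Substituting and dividing by $Z(G)>0$ gives $2^r<e(rd+1)$. Finally, $d(d+1)\ge(d+\frac1r)^2$ because $r\ge3$ and $d\ge1$, so~\eqref{eq-degree} yields
\[
|F|\ \ge\ \frac12\Bigl(d+\frac1r\Bigr)^2\ >\ \frac12\Bigl(\frac{2^r}{er}\Bigr)^2\ =\ \frac{4^k}{8e^2(k-1)^2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm-tree}}

Choose an assignment uniformly at random. Walk down from the root, always along the edge whose label is false, and let $C$ be the clause at the leaf reached. List the distinct labels on the walk as $u_1,\dots,u_N$, in order of first appearance. They are all false, so their variables are distinct, and this particular leaf is reached with probability $2^{-N}$. By~\eqref{eq-labels}, the list contains $C$. Let $u_I$ and $u_J$, with $I<J$, be the first two literals of $C$ in the list. Then $N\ge J+k-2$.

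We claim that for all $i<j$,
\begin{equation}\label{eq-pair}
\Pr[I=i,\ J=j]\le2^{2-k}.
\end{equation}
Condition on any possible value of $(u_1,\dots,u_j)$. The list begins with these literals if and only if they are all false, so the other variables remain independent and uniform. At most one clause of the formula contains both $u_i$ and $u_j$. For $I=i$ and $J=j$ to hold, this clause must exist, and its other $k-2$ literals must be false and lie on variables other than those of $u_1,\dots,u_j$. This has conditional probability at most $2^{2-k}$, which proves~\eqref{eq-pair}.

Put $y=2^{(k-1)/2}$. Summing~\eqref{eq-pair} over $i<j\le y$ gives
\[
\Pr[J\le y]\ \le\ \frac{y(y-1)}2\cdot\frac{2}{y^2}\ =\ 1-\frac1y .
\]
So the leaves with $N>y+k-2$ have total probability at least $1/y$, while each has probability less than $2^{-(y+k-2)}$. Their number is at least
\[
2^{y+k-2}/y\ =\ 2^{y+(k-3)/2},
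\]
which is at least $2^y$ for $k\ge3$. For $k=2$ we always have $N\ge2$, so there are at least $4>2^y$ leaves. \qed

\section{Proof of Theorem~\ref{thm-strict}}\label{sec-strict}

The idea is to find a leaf whose literals are resolved away at distances that grow like a tower. Fix $b$ with $a<b<2$, and an integer $c\ge1$ so large that
\begin{equation}\label{eq-c}
\sum_{h\ge c}a^hb^{1-h}<1-\frac b2 .
\end{equation}

Take a strict resolution tree of $F$. Using~\eqref{eq-labels}, let each leaf \emph{mark} $k$ edges on its path to the root, one labeled by each literal of its clause. Two literals determine the clause, and by strictness the clause determines the leaf. So \emph{no two leaves mark the same two edges}.

Let $N_t$ be the number of nodes at depth $t$. As the tree is finite, we may
\[
\text{choose $n\ge0$ maximizing $N_n/b^n$.}
\]
Then $N_t\le b^{t-n}N_n$ for all $t\ge0$. In particular, the number of leaves at depth $n$ is
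\begin{equation}\label{eq-leaves}
N_n-\frac{N_{n+1}}2\ \ge\ \Bigl(1-\frac b2\Bigr)N_n .
\end{equation}

For a leaf at depth $n$, number the edges of its path $1,\dots,n$, starting at the leaf, and let $h_1<\dots<h_k$ be the numbers of the edges it marks. Note that $h_i\ge i$. Call the leaf \emph{crowded} if $h_{i+1}\le a^{h_i}$ for some $i$ with $c\le i<k$.

A crowded leaf is determined by its two edges numbered $h_i$ and $h_{i+1}$. Given $h=h_i$, the first edge is specified by its lower endpoint, one of the $N_{n-h+1}$ nodes at depth $n-h+1$. The second lies on the path from there to the root, so it is specified by its number, which is at most $a^h$. Hence the number of crowded leaves is at most
\[
\sum_{h=c}^{n}a^hN_{n-h+1}\ \le\ N_n\sum_{h\ge c}a^hb^{1-h}\ <\ \Bigl(1-\frac b2\Bigr)N_n .
\]
By~\eqref{eq-leaves}, some leaf at depth $n$ is not crowded. It has $h_c\ge1$ and $h_{i+1}>a^{h_i}$ for $c\le i<k$, so
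\[
n\ \ge\ h_k\ \ge\ \tower_a(k-c).
\]
Each of the $n$ subtrees branching off its path contains a leaf, and distinct leaves carry distinct clauses. Therefore $|F|\ge n\ge\tower_a(k-c)$. \qed

\medskip
\emph{Remark.} The theorem also holds for base $2$, with $c=30$. Indeed, \eqref{eq-c} holds for $a=\frac32$, $b=\frac74$ and $c=30$, because $(7/6)^{30}>98$. For $h\ge30$ we have $\frac12(\frac32)^h\ge2^{h/2}$. The leaf found above thus satisfies $h_{i+1}/2>2^{h_i/2}$ for $30\le i<k$, and so $|F|\ge h_k/2\ge\tower_2(k-30)$.

\section{Open Problems}

The formula with $q^2$ clauses in Section~\ref{sec-size} has fewer than $2k^22^k$ variables, so it has a resolution tree with at most $2^{2k^22^k}$ leaves. Can the exponent $2^{(k-1)/2}$ in Theorem~\ref{thm-tree} be raised to $2^{k-o(k)}$? Our arguments also leave untouched two questions from~\cite{Scheder10}: whether unsatisfiable linear $k$-CNF formulas of size $2^{O(k)}$ can be written down explicitly, and whether a doubly exponential lower bound holds for general resolution.

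\end{document}
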